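\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\title[Doubling measures with prescribed spectrum]{Doubling measures with a prescribed multifractal formalism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\veps}{\varepsilon}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\dimh{\dim_{\mathcal H}}
\def\dimp{\dim_{\mathcal P}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{BAR}{Theorem (Barral)}
\newtheorem*{BS}{Theorem (Barral--Seuret)}

\begin{document}

\begin{abstract}
We determine all the $L^q$-spectra of doubling measures on $[0,1]^d$, and we show that each of them is attained by a doubling measure which obeys the multifractal formalism in every open set. This answers a question of Seuret. The doubling constant depends only on the dimension and on the extreme exponents, and on the line we find its sharp order for narrow spectra. We also prescribe the joint spectrum of several singular doubling measures.
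\end{abstract}

\maketitle

\section{Introduction}

\subsection{The multifractal formalism}
Let $\mu$ be a Borel probability measure on $[0,1]^d$, and let $\mathcal D_n$ be the partition of $[0,1]^d$ into dyadic cubes of side $2^{-n}$. The $L^q$-spectrum of $\mu$ is
\begin{equation}\label{eq:tau}
\tau_\mu(q)=\liminf_{n\to+\infty}-\frac1n\log_2\sum_{Q\in\mathcal D_n,\ \mu(Q)>0}\mu(Q)^q,\qquad q\in\RR.
\end{equation}
We denote by $\underline E_\mu(\alpha)$, $\overline E_\mu(\alpha)$ and $E_\mu(\alpha)$ the sets of points $x$ at which the lower limit, the upper limit and the limit of $\log\mu(B(x,r))/\log r$, as $r\to0$, equal $\alpha$. We write $\dimh$ and $\dimp$ for the Hausdorff and packing dimensions, the empty set having dimension $-\infty$. The measure obeys the \emph{multifractal formalism} if, for all $\alpha$,
$$\dimh\underline E_\mu(\alpha)=\tau_\mu^*(\alpha):=\inf_q\big(q\alpha-\tau_\mu(q)\big).$$

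We are interested in the inverse problem, where the spectrum is given and the measure has to be found. We want the measure to be \emph{doubling}: there is $C>0$ such that
\begin{equation}\label{eq:doubling}
\mu(B(x,2r))\le C\mu(B(x,r))\qquad\text{for all }x\in[0,1]^d,\ r>0.
\end{equation}
Call $\sigma$ an \emph{admissible spectrum} if it is a continuous concave function from an interval $[a,A]$, $0<a\le A<+\infty$, into $[0,d]$, with
$$\max_\alpha\sigma(\alpha)=d\qquad\text{and}\qquad\max_\alpha\big(\sigma(\alpha)-\alpha\big)=0.$$
We extend $\sigma$ by $-\infty$ and set $\sigma^*(q)=\min_\alpha(q\alpha-\sigma(\alpha))$. By Legendre duality, $\sigma^{**}=\sigma$.

\subsection{Known results}\

\noindent$\blacktriangleright$ {\bf Gibbs measures.} Singular doubling measures go back to Beurling and Ahlfors \cite{BA} and to Kahane \cite{Kah}. The standard multifractal examples are self-similar measures and Gibbs measures of H\"older potentials for smooth expanding maps. They obey the formalism, but their $L^q$-spectra are real analytic \cite{PW}, so they give only very special admissible spectra.

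\smallskip

\noindent$\blacktriangleright$ {\bf Barral's results.} For general measures the inverse problem was solved in \cite{Bar}. We quote a special case.

\begin{BAR}
For every admissible $\sigma$ there is a measure $\mu$ on $[0,1]^d$ which obeys the multifractal formalism and has $\tau_\mu=\sigma^*$.
\end{BAR}

These measures are carried by Cantor sets.

\smallskip

\noindent$\blacktriangleright$ {\bf Barral--Seuret results.} The work of Barral and Seuret on the Frisch--Parisi conjecture requires fully supported measures for which neighbouring cubes have similar masses. A measure is \emph{almost doubling} if \eqref{eq:doubling} holds with $C$ replaced by a factor $r^{-o(1)}$, uniformly in $x$. The following result is proved in \cite{BS}.

\begin{BS}
For every admissible $\sigma$ there is an almost doubling measure $\mu$, with support $[0,1]^d$, which obeys the multifractal formalism and has $\tau_\mu=\sigma^*$.
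\end{BS}

In \cite[Section 4.1]{Seu}, Seuret lists three questions left open by this theorem. Can the measure be taken doubling? Does every almost doubling measure have the same multifractal behaviour as some doubling measure? Can the measure be obtained from a H\"older potential on a suitable dynamical system?

\smallskip

\noindent$\blacktriangleright$ {\bf Our results.} Our main theorem gives a positive answer to the first question.

\begin{theorem}\label{thm:main}
Let $d\ge1$.
\begin{itemize}
\item[(i)] If $\mu$ is a doubling measure on $[0,1]^d$, then $\tau_\mu=\sigma^*$ for some admissible $\sigma$.
\item[(ii)] For every admissible $\sigma$ there is a doubling measure $\mu$ such that $\tau_\mu=\sigma^*$, the lower limit in \eqref{eq:tau} is a limit, and, for all $\alpha$ and all nonempty open $U\subset[0,1]^d$,
\begin{align*}
\sigma(\alpha)&=\dimh\big(U\cap\underline E_\mu(\alpha)\big)=\dimh\big(U\cap\overline E_\mu(\alpha)\big)\\
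&=\dimh\big(U\cap E_\mu(\alpha)\big)=\dimp\big(U\cap E_\mu(\alpha)\big).
\end{align*}
The doubling constant of $\mu$ is bounded in terms of $d$, $a$ and $A$ only.
\end{itemize}
\end{theorem}

Thus the doubling condition bounds the range of the exponents and has no other effect on the $L^q$-spectrum. No rigidity appears even close to Lebesgue measure. For $d=1$, let $K(\mu)$ be the supremum of $\mu(I)/\mu(I')$ over adjacent intervals $I,I'\subset[0,1]$ of equal length.

\begin{theorem}\label{thm:small}
Let $d=1$ and $0<\delta\le1/400$.
\begin{itemize}
\item[(i)] If $[a,A]\subset[1-\delta,1+\delta]$, the measure of Theorem \ref{thm:main} can be chosen with $K(\mu)\le1+C\sqrt\delta$, where $C$ is an absolute constant.
\item[(ii)] If $\sigma(\alpha)=\alpha$ on $[a,A]=[1-\delta,1]$, every doubling measure with $\tau_\mu=\sigma^*$ has $K(\mu)\ge1+\sqrt\delta$.
\end{itemize}
\end{theorem}

The problem also makes sense for a tuple $\mu=(\mu_1,\dots,\mu_m)$ of fully supported measures. For $q\in\RR^m$ we put $\mu(Q)^q=\prod_j\mu_j(Q)^{q_j}$ and define $\tau_\mu$ by \eqref{eq:tau}. For $\alpha\in\RR^m$ we put $E_\mu(\alpha)=\bigcap_jE_{\mu_j}(\alpha_j)$, and we read $q\alpha$ as a scalar product. An admissible spectrum is now an upper semicontinuous concave function from a compact convex set $\Omega\subset(0,+\infty)^m$ into $[0,d]$, with $\max\sigma=d$ and $\max(\sigma(\alpha)-\alpha_j)=0$ for each $j$. For $m=1$ this is the previous definition.

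\begin{theorem}\label{thm:multi}
Let $d,m\ge1$.
\begin{itemize}
\item[(i)] If $\mu_1,\dots,\mu_m$ are doubling, then $\tau_\mu=\sigma^*$ for some admissible $\sigma$.
\item[(ii)] Let $\sigma$ be admissible and assume that
\begin{equation}\label{eq:singular}
\sigma(\alpha)=d\ \Longrightarrow\ \alpha_j>d\text{ for all }j.
\end{equation}
Then there are doubling measures $\mu_1,\dots,\mu_m$ such that $\tau_\mu=\sigma^*$, the lower limit in \eqref{eq:tau} is a limit, and, for all $\alpha\in\RR^m$ and all nonempty open $U\subset[0,1]^d$,
$$\dimh\big(U\cap E_\mu(\alpha)\big)=\dimp\big(U\cap E_\mu(\alpha)\big)=\sigma(\alpha).$$
\end{itemize}
\end{theorem}

Condition \eqref{eq:singular} asks each $\mu_j$ to be singular with respect to Lebesgue measure at an exponential rate. We do not know whether it can be dropped when $m\ge2$. We use true limits here because, for joint level sets of lower local dimensions, $\tau_\mu^*$ need not even be an upper bound \cite{Seu2}.

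Section \ref{sec:prelim} introduces the finite objects from which the measures are built. The necessary conditions and the upper bounds are proved in Section \ref{sec:upper}. Section \ref{sec:existence} contains the construction for one measure. As in \cite{Bar,BS}, we chain together blocks of growing length. The difficulty is that the blocks must approximate $\sigma$ better and better while their doubling constant stays fixed. We run one fixed multiplicative rule and stop it at two thresholds. Only the thresholds depend on the exponent to be produced, and the intervals which reach neither are too few to affect the spectrum. Section \ref{sec:multi} treats several measures by a different construction. The last section deals with Seuret's other two questions.

\subsection{Notations}
Balls are taken for the supremum norm. We write $u\asymp v$ when $u/v$ lies between two positive constants. Constants never depend on the generation of an interval or on the depth $N$ of a block. Further uniformity is stated where it is needed.

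\section{Preliminaries}\label{sec:prelim}

\subsection{Doubling measures}
Let $\mu$ be doubling. Then $\mu(B(x,2^{-n}))\asymp\mu(Q)$ whenever $Q\in\mathcal D_n$ and $x\in\overline Q$, so local dimensions can be computed on dyadic cubes. Moreover, each child of a dyadic cube receives at least a fixed proportion of its mass. Hence there are $C,s_1,s_2>0$ such that
\begin{equation}\label{eq:power}
C^{-1}2^{-ns_2}\le\mu(Q)\le C2^{-ns_1}\qquad(n\ge0,\ Q\in\mathcal D_n).
\end{equation}

Our constructions take place on the line. Let $b\ge4$ be a power of $2$ and let $\mathcal I_n$ be the set of $b$-adic subintervals of $[0,1)$ of generation $n$, that is, of length $b^{-n}$. The first and the last of them are called \emph{extreme}.

\begin{lemma}\label{lem:adic}
Assign positive masses additively to the $b$-adic intervals, with total mass $1$. Suppose that, in each $\mathcal I_n$, the masses of two adjacent intervals, and those of the two extreme intervals, have ratio at most $K$. Then these masses define a measure $\mu$ whose periodic extension satisfies $\mu(I)\le K'\mu(I')$ for all adjacent intervals of equal length, with $K'=K'(b,K)$. In particular, $\mu$ is doubling.
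\end{lemma}

\begin{proof}
Each child receives a proportion at least $c=K^{-b}/b$ of the mass of its parent. The masses therefore tend to $0$ uniformly, and they define a measure without atoms. We extend it periodically and use $b$-adic intervals of all generations $n\in\ZZ$. Let $I,I'$ be adjacent, of length $r$, and choose $n$ with $b^{-n-1}<2r\le b^{-n}$. Then $I\cup I'$ is covered by two adjacent intervals of generation $n$, and $I'$ contains an interval of generation $n+2$. So we may take $K'=(1+K)/c^2$.
\end{proof}

\subsection{Blocks}
A \emph{block} of depth $N$ is an $m$-tuple $\pi=(\pi_1,\dots,\pi_m)$ of positive probability vectors indexed by $\mathcal I_N$. We extend it additively to the earlier generations. The elements of $\mathcal I_N$ are its \emph{cells}. Given $K\ge1$ and $\omega\in(0,+\infty)^m$, the block is \emph{$(K,\omega)$-regular} if, for all $j$ and all $n\le N$,
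\begin{itemize}
\item[(R1)] $\pi_j(I)\le K\pi_j(I')$ for adjacent $I,I'\in\mathcal I_n$;
\item[(R2)] $K^{-1}b^{-n\omega_j}\le\pi_j(I)\le Kb^{-n\omega_j}$ for extreme $I\in\mathcal I_n$.
\end{itemize}

Let $\sigma$ be admissible for $d=1$ and put $\tau=\sigma^*$. A sequence of blocks $\pi^N$ of depth $N$ is \emph{adapted to} $\alpha\in\Omega$ if
\begin{itemize}
\item[(A1)] there is $C$ such that, for all $N$ and $q$,
$$\sum_{I\in\mathcal I_N}\pi^N(I)^q\le(N+2)^{C(1+|q|)}b^{-N\tau(q)};$$
\item[(A2)] at least $b^{N\sigma(\alpha)-o(N)}$ cells $I$ satisfy $\pi^N_j(I)=b^{-N\alpha_j+o(N)}$ for all $j$, uniformly in $I$.
\end{itemize}
No uniformity in $\alpha$ is required in (A1) and (A2).

\subsection{Cascades}
Here $m=1$. Fix $\Lambda>1$. A \emph{rule} is a vector $(p_0,\dots,p_{b-1})\in[\Lambda^{-1},\Lambda]^b$ such that
$$p_0=p_{b-1}=1\qquad\text{and}\qquad p_0+\dots+p_{b-1}=b.$$
The \emph{uniform rule} is $(1,\dots,1)$. A \emph{cascade} of depth $N\le+\infty$ is an arbitrary choice of a rule for each $b$-adic interval of generation less than $N$. It defines densities: $\rho([0,1))=1$, and the $i$-th child of $I$ has density $p_i\rho(I)$, where $p$ is the rule of $I$. The mass of $I$ is $\rho(I)|I|$. The use of equal outer weights to control neighbours goes back to Kahane \cite{Kah}, as does the idea of freezing the density when it reaches a given level.

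\begin{lemma}\label{lem:cascade}
A cascade of finite depth is a $(\Lambda^2,1)$-regular block. If $b=4$ and $\Lambda\le2$, the measure defined by an infinite cascade satisfies $K(\mu)\le1+C(\Lambda-1)$, where $C$ is absolute.
\end{lemma}

\begin{proof}
The leftmost and rightmost descendants of an interval have the same density as that interval. This gives (R2). Two adjacent intervals of the same generation are such descendants of two siblings, which gives (R1).

For the second assertion, take $I,I',r,n$ as in the proof of Lemma \ref{lem:adic}. Let $\rho$ be the density of one of the two covering intervals. Their descendants of generation $n+k$ have densities between $\Lambda^{-k-2}\rho$ and $\Lambda^{k+2}\rho$. Up to its endpoints, $I$ is the union of its maximal $4$-adic subintervals, and there are at most $8$ of these in each generation. Thus
$$|\mu(I)-\rho r|\le8\rho\sum_{k\ge1}4^{-n-k}(\Lambda^{k+2}-1)\le C(\Lambda-1)\rho r.$$
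The same holds for $I'$, and $\mu(I')\ge\Lambda^{-4}\rho4^{-n-2}\ge\rho r/128$. The estimate follows.
\end{proof}

\section{Upper bounds for the dimension}\label{sec:upper}

In this section $\mu=(\mu_1,\dots,\mu_m)$. For $Q\in\mathcal D_n$, $n\ge1$, we write $\alpha(Q)$ for the vector with coordinates $-\frac1n\log_2\mu_j(Q)$.

\subsection{Necessary conditions}
Part (i) of Theorems \ref{thm:main} and \ref{thm:multi} is contained in the next statement.

\begin{proposition}\label{prop:necessary}
If each $\mu_j$ satisfies \eqref{eq:power}, then $\sigma=\tau_\mu^*$ is admissible and $\tau_\mu=\sigma^*$.
\end{proposition}

\begin{proof}
The function $g(q)=\liminf_n\min_{Q\in\mathcal D_n}q\alpha(Q)$ is finite and positively homogeneous, and $g-d\le\tau_\mu\le g$. Let $\Omega=\{\alpha;\ q\alpha\ge g(q)\text{ for all }q\}$. This is a closed convex set, and it is a compact subset of $(0,+\infty)^m$ by \eqref{eq:power}. We have $\sigma\ge0$ on $\Omega$ and, by homogeneity, $\sigma=-\infty$ outside $\Omega$. Being an infimum of affine functions, $\sigma$ is concave and upper semicontinuous. Since $\tau_\mu$ is finite and concave, $\tau_\mu=\sigma^*$. Finally, $\tau_\mu(0)=-d$ and $\tau_\mu$ vanishes at the basis vectors. These equalities are the conditions on the maxima.
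\end{proof}

\subsection{Hausdorff and packing dimension}
The following bounds are classical (see \cite{BMP,Ols}). We include the short proof.

\begin{proposition}\label{prop:upper}
If the $\mu_j$ are doubling, then $\dimp E_\mu(\alpha)\le\tau_\mu^*(\alpha)$ for all $\alpha$. For $m=1$, the same bound holds for $\dimh\underline E_\mu(\alpha)$ and $\dimh\overline E_\mu(\alpha)$.
\end{proposition}

\begin{proof}
Let $t>\tau_\mu^*(\alpha)$. Choose $q$ and then $\veps>0$ such that $q\alpha-\tau_\mu(q)+\veps|q|<t$. For large $n$, at most $2^{nt}$ cubes $Q\in\mathcal D_n$ satisfy $|\alpha(Q)-\alpha|\le\veps$. A point of $E_\mu(\alpha)$ lies in such a cube for all large $n$. So $E_\mu(\alpha)$ is a countable union of sets of upper box dimension at most $t$. A point of $\underline E_\mu(\alpha)$ or $\overline E_\mu(\alpha)$ lies in such a cube for infinitely many $n$, so these sets have Hausdorff dimension at most $t$. If $t<0$, all three sets are empty.
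\end{proof}

\section{Existence of multifractal doubling measures}\label{sec:existence}

If $\sigma$ is admissible in dimension $d$, then $\alpha\mapsto\sigma(d\alpha)/d$ is admissible in dimension $1$, with Legendre transform $\sigma^*/d$. This rescaling also preserves \eqref{eq:singular}. In this section and the next one, $\sigma$ denotes the rescaled spectrum, and $\tau=\sigma^*$.

\subsection{From blocks to measures}
We first show, for any $m$, that it is enough to produce one exponent at a time.

\begin{proposition}\label{prop:chain}
Suppose that there are $b,K,\omega$ such that every $\alpha\in\Omega$ admits an adapted sequence of $(K,\omega)$-regular blocks. Then, for every $d$, there are measures $\mu_1,\dots,\mu_m$ on $[0,1]^d$ with the following properties.
\begin{itemize}
\item They are doubling, with a constant depending only on $b,K,d$.
\item $\tau_\mu=d\tau$, and the lower limit in \eqref{eq:tau} is a limit.
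\item $\dimh(U\cap E_\mu(d\alpha))\ge d\sigma(\alpha)$ for all $\alpha\in\Omega$ and all nonempty open $U$.
\end{itemize}
If $d=m=1$ and the blocks are cascades with the same $\Lambda$, then so is $\mu$.
\end{proposition}

\begin{proof}
Let $k\ge1$. Cover $\Omega$ by finitely many nonempty compact subsets of diameter at most $1/(2k)$, and choose in each a point where $\sigma$ is maximal. Take $g$ such that $b^g$ exceeds the number of these points, and give mass $b^{-g}$ to each interval of $\mathcal I_g$. In each of these intervals but the last, place a copy of the block of depth $N$ adapted to one of the chosen points, using every point at least once. In the last interval, place the mirror image of the first block.

For $N$ large, we obtain a block $\Pi^k$ of depth $N_k=g+N$ such that:
\begin{itemize}
\item[(a)] $\sum_{I\in\mathcal I_{N_k}}\Pi^k(I)^q\le b^{-N_k(\tau(q)-1/k)}$ for $|q|\le k$;
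\item[(b)] for every $\alpha\in\Omega$ there is a set $F_k(\alpha)$ of at least $b^{N_k(\sigma(\alpha)-1/k)}$ cells $I$ with $|N_k^{-1}\log_b\Pi^k_j(I)+\alpha_j|\le1/k$ for all $j$;
\item[(c)] in each generation, the masses of adjacent intervals have ratio at most $K^2$, and the two extreme intervals have equal masses.
\end{itemize}
Here (a) and (b) come from (A1) and (A2). Property (c) comes from (R1), (R2) and the use of the mirror image.

Let $k(i)\to+\infty$ so slowly that $N_{k(i)}=o(i)$. Put $n_0=0$ and $n_i=N_{k(1)}+\dots+N_{k(i)}$, so that $n_{i+1}/n_i\to1$. Define $\nu=(\nu_1,\dots,\nu_m)$ by distributing the mass of each interval of $\mathcal I_{n_{i-1}}$ according to $\Pi^{k(i)}$.

Consider two adjacent intervals of the same generation. Their masses are products with one factor for each block. The factors coincide before the block in which the ancestors of the two intervals separate. They also coincide after it, since they are then masses of extreme intervals. So the ratio of the masses is at most $K^2$. The extreme intervals have equal masses, and Lemma \ref{lem:adic} shows that $\nu_j$ is doubling. Hence so is the product measure $\mu_j=\nu_j^{\otimes d}$.

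The sum of $\nu(I)^q$ over $\mathcal I_{n_i}$ is the product of the corresponding sums for the first $i$ blocks. By (a), it is at most $b^{-n_i(\tau(q)-o(1))}$. By (b), applied to a point where $q\alpha-\sigma(\alpha)=\tau(q)$, it is at least $b^{-n_i(\tau(q)+o(1))}$. From one dyadic generation to the next, such a sum changes by a factor bounded above and below, because the measures are doubling. Since $n_{i+1}/n_i\to1$, the limit in \eqref{eq:tau} exists. It equals $\tau(q)$ for $\nu$, and $d\tau(q)$ for $\mu$.

Finally, fix a closed $b$-adic cube of some generation $n_{i_0}$ inside $U$. Let $G$ be the compact set of points of this cube which have an expansion whose $i$-th block of digits lies in $F_{k(i)}(\alpha)$, in each coordinate and for each $i>i_0$. By (b) and the doubling property, $G\subset E_\mu(d\alpha)$. Choosing these blocks of digits independently and uniformly defines a probability measure on $G$. A ball of radius $r\in(b^{-n_{i+1}},b^{-n_i}]$ meets at most $4^d$ closed cubes of generation $n_i$. Its measure is therefore at most $b^{-dn_i(\sigma(\alpha)-o(1))}=r^{d\sigma(\alpha)-o(1)}$. The mass distribution principle gives $\dimh G\ge d\sigma(\alpha)$.
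\end{proof}

\subsection{Choice of the parameters}
Until the end of this section, $m=1$ and $\Omega=[a,A]$. Fix $\alpha_0,\alpha_1$ such that $\sigma(\alpha_0)=1$ and $\sigma(\alpha_1)=\alpha_1$. Then
\begin{equation}\label{eq:core}
a\le\alpha_1\le1\le\alpha_0\le A\qquad\text{and}\qquad\sigma\ge a\ \text{ on }[\alpha_1,\alpha_0],
\end{equation}
the last inequality by concavity. Put
$$v_-=\frac{1-A}{1-a/2}\le0,\qquad v_+=\frac{1-a}{1-a/2}<1.$$

\begin{lemma}\label{lem:param}
There are $b$, $\Lambda$, $\theta\in(0,1)$ and a rule $p^*$, depending only on $a$ and $A$, such that:
\begin{itemize}
\item[(P1)] the number $\lambda=\log_b\sum_i(p_i^*)^\theta$ satisfies $\lambda(1-a/2)+\theta(A-a)<a/2$;
\item[(P2)] for each $v\in[v_-,v_+]$ there is a rule with $p_1=b^v$.
\end{itemize}
If $[a,A]\subset[1-\delta,1+\delta]$ with $0<\delta\le1/400$, then (P1) and (P2) can also be achieved with $b=4$ and $\Lambda=1+20\sqrt\delta$.
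\end{lemma}

\begin{proof}
Let $\theta=a/(4+4A)$. Take $b$ so large that $\log_b4<a/4$ and $b^{v_+}\le b-3$. Put $p_2^*=\dots=p^*_{b-2}=b^{-1/\theta}$, which determines $p_1^*\in[1,b]$. Then $\sum_i(p_i^*)^\theta\le4b^\theta$, so $\lambda<\theta+a/4$, and (P1) holds. For (P2), take $p_2=\dots=p_{b-2}=(b-2-b^v)/(b-3)$. All these vectors are rules if $\Lambda$ is large enough.

In the second case, take $\theta=1/2$, $\kappa=10\sqrt\delta\le1/2$ and $p^*=(1,1+\kappa,1-\kappa,1)$. From $\sqrt{1+\kappa}+\sqrt{1-\kappa}\le2-\kappa^2/4$ we get $\lambda\le1-\kappa^2/(16\log4)\le1-4\delta$. The left-hand side of (P1) is then at most
$$\frac{(1-4\delta)(1+\delta)}2+\delta<\frac{1-\delta}2\le\frac a2.$$
For (P2), take $(1,4^v,2-4^v,1)$ and note that $|v|\le2\delta$. All the entries used lie in $[1-\kappa,1+\kappa]\subset[\Lambda^{-1},\Lambda]$.
\end{proof}

We fix such parameters. Condition (P1) implies $0<\lambda<1$, and therefore
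\begin{equation}\label{eq:key}
\lambda(1-a+s)+\theta(A-a)<s\qquad\text{for all }s\ge a/2.
\end{equation}

\subsection{Stopping at two thresholds}
Fix the depth $N$, and exponents $a\le\beta\le1\le\gamma\le A$. Set
$$L=\tfrac12b^{N(1-\gamma)}\le\tfrac12,\qquad H=2b^{N(1-\beta)}\ge2.$$
An interval is \emph{active} if its density lies in $[L,H]$. The \emph{strategy} $\mathcal S(\beta,\gamma)$ gives the rule $p^*$ to the active intervals and the uniform rule to the others. Thus the density no longer changes once it has left $[L,H]$.

Suppose that the strategy is used on an active interval $J$ and on all its descendants. The cells in $J$ are then of three kinds:
\begin{itemize}
\item the \emph{high} cells, with density in $(H,\Lambda H]$ and mass $\asymp b^{-N\beta}$;
\item the \emph{low} cells, with density in $[L/\Lambda,L)$ and mass $\asymp b^{-N\gamma}$;
\item the active cells, each with mass $\asymp b^{-Nt}$ for some $t\in[\beta,\gamma]$.
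\end{itemize}

\begin{lemma}\label{lem:active}
If $J$ has generation $n$, it contains at most $4b^{\lambda(N-n)+\theta(A-a)N}$ active cells. In particular, it contains at most $4b^{Na}$ of them.
\end{lemma}

\begin{proof}
Below $J$, the parent of an active interval is active. So the sum of $\rho(I)^\theta$ over the active intervals is multiplied by at most $b^\lambda$ at each generation. It starts at a value at most $H^\theta$, and each of its terms is at least $L^\theta$. This gives the first bound. The second follows from \eqref{eq:key} with $s=a$.
\end{proof}

Call a family $F$ of cells \emph{tame} if, for each $I\in F$, there is $t_I\in[a,A]$ such that
$$C^{-1}b^{-Nt_I}\le\pi(I)\le Cb^{-Nt_I}\qquad\text{and}\qquad\#F\le Cb^{N\sigma(t_I)}.$$
Here $\pi(I)$ is the mass of $I$, and $C$ does not depend on $N$ or on the family. Subfamilies of a tame family are tame. Since $qt_I\ge\tau(q)+\sigma(t_I)$, a tame family satisfies
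\begin{equation}\label{eq:tame}
\sum_{I\in F}\pi(I)^q\le C^{1+|q|}b^{-N\tau(q)}.
\end{equation}

Any family of cells of mass $\asymp b^{-N\alpha_0}$ is tame, because there are only $b^N$ cells. Any family of cells of mass $\asymp b^{-N\alpha_1}$ is tame, because the total mass is $1$. For this reason we use $\mathcal S_0=\mathcal S(\alpha_1,\alpha_0)$ as the default strategy.

\begin{lemma}\label{lem:default}
Suppose that $\rho(J)\asymp b^{N(1-t)}$ for some $t\in[\alpha_1,\alpha_0]$, and that $\mathcal S_0$ is used on $J$ and its descendants. Then the cells in $J$ form at most three tame families.
\end{lemma}

\begin{proof}
If $J$ is not active, then $\rho(J)\asymp L$ or $\rho(J)\asymp H$. All its cells have this density, and the preceding remark applies. If $J$ is active, the same remark covers the high and the low cells. The active cells form a tame family by Lemma \ref{lem:active} and \eqref{eq:core}.
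\end{proof}

\subsection{A cascade for each exponent}

\begin{proposition}\label{prop:one}
With the parameters fixed above, every $\alpha\in[a,A]$ admits an adapted sequence of cascades.
\end{proposition}

\begin{proof}
Let $s=\sigma(\alpha)\le\min(1,\alpha)$. We build a cascade of depth $N$ whose cells form $O(N)$ tame families and which, for large $N$, has at least $cb^{Ns}$ cells of mass $\asymp b^{-N\alpha}$. By \eqref{eq:tame}, this gives (A1) and (A2).

\smallskip
\emph{Case 1: $s\ge a/2$ and $\alpha\le1$.} Let $n=\lfloor N(\alpha-s)\rfloor$ and $J=[0,b^{-n})$. Being extreme, $J$ has density $1$ in every cascade. Use $\mathcal S(\alpha,\alpha_0)$ on $J$ and its descendants, and $\mathcal S_0$ on all the other intervals. The cells outside $J$ have the same masses as when $\mathcal S_0$ is used everywhere. By Lemma \ref{lem:default}, they form three tame families.

Inside $J$, the low cells have mass $\asymp b^{-N\alpha_0}$, so they form a tame family. There are at most $|J|b^{N\alpha}\le b^{Ns+1}$ high cells, so these form a tame family too. Since $N-n\le N(1-a+s)+1$, Lemma \ref{lem:active} and \eqref{eq:key} show that there are $o(b^{Ns})$ active cells. They form a tame family because $\sigma\ge s$ on $[\alpha,\alpha_0]$.

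The low cells carry a mass at most $|J|/2$. The active cells carry a mass $o(b^{N(s-\alpha)})=o(|J|)$. So, for large $N$, the high cells carry at least $|J|/4$. Each of them has mass at most $2\Lambda b^{-N\alpha}$, hence there are at least $b^{Ns}/(8\Lambda)$ of them.

\smallskip
\emph{Case 2: $s\ge a/2$ and $\alpha>1$.} Let $n=\lfloor N(1-s)\rfloor$ and $J=[0,b^{-n})$. Use $\mathcal S(\alpha_1,\alpha)$ on $J$ and its descendants, and $\mathcal S_0$ elsewhere. The cells outside $J$ are treated as in Case 1.

The interval $J$ contains between $b^{Ns}$ and $b^{Ns+1}$ cells, so its low cells form a tame family. Its high cells have mass $\asymp b^{-N\alpha_1}$ and form a tame family. By Lemma \ref{lem:active} and \eqref{eq:key}, the number of its active cells is both $o(b^{Ns})$ and $O(b^{Na})$. They form a tame family because $\sigma\ge\min(a,s)$ on $[\alpha_1,\alpha]$.

The high cells have density greater than $2$, so they make up at most half of the cells in $J$. For large $N$ there are therefore at least $b^{Ns}/4$ low cells, and these have mass $\asymp b^{-N\alpha}$.

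\smallskip
\emph{Case 3: $s<a/2$.} By \eqref{eq:core}, $\alpha\notin[\alpha_1,\alpha_0]$. Let
$$v=\frac{1-\alpha}{1-s}\in[v_-,v_+],\qquad n=\lfloor N(1-s)\rfloor.$$
Start from $J_0=[0,1)$. For $k<n$, give $J_k$ a rule with $p_1=b^v$, and let $J_{k+1}$ be its child of index $1$. The interval $J_n$ and the siblings of $J_1,\dots,J_n$ form a partition of $[0,1)$ into $O(N)$ pieces. Use $\mathcal S_0$ on each piece and its descendants.

A piece $P$ of generation $k$ has density $\asymp b^{kv}=b^{N(1-t_k)}$, where $t_k=1-vk/N$ lies between $1$ and $\alpha$. If $t_k\in[\alpha_1,\alpha_0]$, or if $P$ is active, Lemma \ref{lem:default} applies. Otherwise $P$ consists of $b^{N-k}=b^{N\ell(t_k)}$ cells of mass $\asymp b^{-Nt_k}$, where $\ell$ is the affine function with $\ell(1)=1$ and $\ell(\alpha)=s$. These cells form a tame family provided $\ell(t_k)\le\sigma(t_k)$. There are two possibilities.
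\begin{itemize}
\item If $\alpha<\alpha_1$, then $t_k\in[\alpha,\alpha_1]$. We have $\ell(t)\le t$ on $[\alpha,1]$, so $\ell(\alpha_1)\le\sigma(\alpha_1)$.
\item If $\alpha>\alpha_0$, then $t_k\in[\alpha_0,\alpha]$. We have $\ell\le1$ on $[1,\alpha]$, so $\ell(\alpha_0)\le\sigma(\alpha_0)$.
\end{itemize}
In both cases $\ell(\alpha)=\sigma(\alpha)$, and concavity gives $\ell(t_k)\le\sigma(t_k)$.

Finally, $t_n=\alpha+O(1/N)$, so $J_n$ is not active for large $N$. It consists of at least $b^{Ns}$ cells of mass $\asymp b^{-N\alpha}$.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) is Proposition \ref{prop:necessary}. By Lemma \ref{lem:cascade} and Proposition \ref{prop:one}, we may apply Proposition \ref{prop:chain} with $K=\Lambda^2$ and $\omega=1$. This gives the measure, its $L^q$-spectrum, the bound on its doubling constant, and the lower bound for $\dimh(U\cap E_\mu(\alpha))$. This dimension is the smallest of the four in the statement, and Proposition \ref{prop:upper} bounds all four from above.
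\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
For (i), use the second choice of parameters in Lemma \ref{lem:param}. The resulting measure is an infinite cascade, and Lemma \ref{lem:cascade} applies.

For (ii), write $K(\mu)=1+\kappa$. Each half of a dyadic interval receives a proportion $p$ of its mass with $|p-1/2|\le\kappa/4$. Thus $p^2+(1-p)^2\le\frac12(1+\kappa^2/4)$, and $\tau_\mu(2)\ge1-\log_2(1+\kappa^2/4)$. Since $\sigma^*(2)=1-\delta$, we get $\kappa^2\ge4(2^\delta-1)\ge\delta$.
\end{proof}

\section{On the joint spectrum of several measures}\label{sec:multi}

We now prove part (ii) of Theorem \ref{thm:multi}. Cascades cannot be used here. They always create the exponent $(1,\dots,1)$, which need not belong to $\Omega$ when $m\ge2$.

Let $a\in(0,1]$ be a lower bound for the coordinates of the points of $\Omega$. Fix $\alpha^0,\alpha^1,\dots,\alpha^m\in\Omega$ with $\sigma(\alpha^0)=1$ and $\sigma(\alpha^j)=\alpha^j_j$ for $j\ge1$. By \eqref{eq:singular} and upper semicontinuity, there is $\eta\in(0,a/2]$ such that
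\begin{equation}\label{eq:eta}
\sigma(\alpha)>1-\eta\ \Longrightarrow\ \alpha\in(1,+\infty)^m.
\end{equation}
In particular, $\eta\le\sigma(\alpha^j)\le1-\eta$ for $1\le j\le m$. Fix a power of two $b\ge m+7$.

A sequence of blocks $(\pi^N)_{N\ge0}$ is \emph{coherent} if there is $K$ such that (R1) holds for all $N$ and
$$K^{-1}\le\pi_j^{N+e}(I')/\pi_j^N(I)\le K$$
for all $j$, $e\in\{0,1\}$, $n\le N$, and all extreme intervals $I\in\mathcal I_n$, $I'\in\mathcal I_{n+e}$. A sequence of $(K,\omega)$-regular blocks is coherent. In this section, all constants of coherence and regularity depend only on $\sigma$ and $b$.

\subsection{Blocks defined by digit frequencies}
We identify the cells with words $w$ of length $N$ in the digits $0,\dots,b-1$. Let $u(w)\in\RR^{m+1}$ be the vector of frequencies of the digits $1,\dots,m+1$ in $w$. By Stirling's formula, a frequency vector $u$ which occurs at all does so for $b^{Nh(u)+O(\log(N+2))}$ words, where
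$$h(u)=-\sum_{i=1}^{m+1}u_i\log_bu_i-u_0\log_b\frac{u_0}{b-m-1},\qquad u_0=1-\sum_{i=1}^{m+1}u_i.$$
The function $h$ is strictly concave, and smooth in the interior of the simplex. It takes its maximal value $1$ at $u^*=(1/b,\dots,1/b)$ and vanishes at the basis vectors $e_i$.

For $t\in[\eta,1-\eta]$, let $u^i(t)$ be the point of the segment $[u^*,e_i]$ where $h=t$. As $t$ varies, these points describe $m+1$ disjoint compact subsets of the interior. So there is $r>0$ such that the $r$-neighbourhoods of these sets are disjoint, lie in the simplex, and satisfy
\begin{equation}\label{eq:lip}
h(u)\le t+\eta|u-u^i(t)|/r\qquad\text{whenever }|u-u^i(t)|\le r.
\end{equation}

\begin{lemma}\label{lem:freq}
Let $\beta\in\Omega\cap[1,+\infty)^m$, and let $\beta'\in\Omega$ satisfy $\eta\le\sigma(\beta')\le1-\eta$. There is a coherent sequence $(\pi^N)$, denoted by $\mathcal B(\beta,\beta')$, such that
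\begin{equation}\label{eq:freq}
\sum_{I\in\mathcal I_N}\pi^N(I)^q\le(N+2)^{C(1+|q|)}\big(b^{-N\tau(q)}+b^{N(1-q\beta)}\big).
\end{equation}
At least $b^{N-o(N)}$ cells have masses $b^{-N\beta_j+o(N)}$, and at least $b^{N\sigma(\beta')-o(N)}$ cells have masses $b^{-N\beta'_j+o(N)}$.
\end{lemma}

\begin{proof}
Put $\alpha^{m+1}=\beta'$ and $u^i=u^i(\sigma(\alpha^i))$ for $1\le i\le m+1$. Define
$$\gamma(u)=\beta+\sum_{i=1}^{m+1}\chi_i(u)(\alpha^i-\beta),\qquad\chi_i(u)=\big(1-|u-u^i|/r\big)_+.$$
At most one $\chi_i(u)$ is nonzero. If $\chi_i(u)>0$, then \eqref{eq:lip} and $\eta\le1-\sigma(\alpha^i)$ give
$$h(u)\le\chi_i(u)\sigma(\alpha^i)+1-\chi_i(u).$$
It follows that, for all $u$, $j$ and $q$,
\begin{equation}\label{eq:hull}
h(u)\le\gamma_j(u),\qquad h(u)-q\gamma(u)\le\max\big(1-q\beta,-\tau(q)\big).
\end{equation}
The first inequality is an equality at $u=u^j$.

Let $\pi^N_j(w)=b^{-N\gamma_j(u(w))}/Z^N_j$, where $Z_j^N$ normalizes the total mass; the block of depth $0$ is trivial. There are polynomially many frequency vectors, and every point of the simplex is within $O(1/N)$ of one of them. So the first inequality in \eqref{eq:hull} and its equality case give $\log Z_j^N=O(\log(N+2))$. The second inequality then gives \eqref{eq:freq}. The words with frequencies within $O(1/N)$ of $u^*$ and of $u^{m+1}$ provide the two families of cells.

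The map $\gamma$ is bounded and Lipschitz, uniformly in $\beta,\beta'$. Hence $N\gamma(u(w))$ changes by $O(1)$ when one digit of $w$ is modified or inserted. It does not change when a digit $0$ is replaced by $b-1$. Two adjacent intervals are coded by words $w\,i\,(b-1)\cdots(b-1)$ and $w\,(i+1)\,0\cdots0$. Appending the same suffix to both and summing over all suffixes gives (R1). In the same way, the two extreme intervals of a generation have equal masses. Inserting a first digit shows that $Z_j^{N+1}\asymp Z_j^N$, and gives the comparison between the depths $N$ and $N+1$.
\end{proof}

\subsection{Grafting along a thin set}
Let $F\subset[0,1]$ be a closed set containing $0$ and $1$. A $b$-adic interval $I$ is \emph{near} if $\dist(I,F)\le|I|$. The parent of a near interval is near. We assume that, for all $n,l\ge0$,
\begin{equation}\label{eq:thin}
\text{each }I\in\mathcal I_n\text{ contains at most }C_0b^{al/2}\text{ near intervals of }\mathcal I_{n+l}.
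\end{equation}
Fix $N$, and call \emph{pieces} the maximal intervals among those which are not near or have generation $N$. They form a partition of $[0,1)$.

Let $\omega\in\Omega$, and attach a coherent sequence to each component of $[0,1]\setminus F$, all with the same constant. Give each piece of generation $k$ the weights $b^{-k\omega_j}$. If $k<N$, distribute these weights according to the block of depth $N-k$ attached to the component which contains the piece. After normalization we obtain a block of depth $N$, which we call the \emph{graft along $F$ with rate $\omega$}.

\begin{lemma}\label{lem:graft}
The normalizing factors are $\asymp1$ and the graft is $(K,\omega)$-regular. The constants depend only on $b$, $\Omega$, $C_0$ and the constant of coherence.
\end{lemma}

\begin{proof}
A near interval of generation $n\le N$ has weights $\asymp b^{-n\omega_j}$. The upper bound follows by summing a geometric series, using \eqref{eq:thin} and $\omega_j\ge a$. For the lower bound, fix $l_0$ with $C_0b^{al_0/2}<b^{l_0}$; the interval then contains a piece of generation at most $n+l_0$. The extreme intervals are near, so this proves the first assertion and (R2).

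Let $I,I'\in\mathcal I_n$ be adjacent. If $I$ is near, so is the parent of $I'$. Then $I'$ is near or is a piece, and both intervals have weights $\asymp b^{-n\omega_j}$. If neither interval is near, they lie in the same piece, or in two adjacent pieces $P,P'$ of the same component. In the latter case the generations of $P$ and $P'$ differ by at most $1$. Indeed, if $|P'|\le|P|/b^2$, then $\dist(P,F)\le2|P|/b$ because the parent of $P'$ is near, and so $P$ would be near. Coherence now gives (R1).
\end{proof}

\subsection{Proof of Theorem \ref{thm:multi}}
Let $\alpha\in\Omega$ and $s=\sigma(\alpha)$. We first build a coherent sequence adapted to $\alpha$. For $\beta=\alpha^0$ we have $1-q\beta\le-\tau(q)$, so \eqref{eq:freq} reduces to (A1). Write $\mathcal B_0=\mathcal B(\alpha^0,\alpha^1)$.

\smallskip
\emph{Case 1: $\eta\le s\le1-\eta$.} The sequence $\mathcal B(\alpha^0,\alpha)$ is adapted to $\alpha$.

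\smallskip
\emph{Case 2: $s<\eta$.} Let $F$ consist of $1$ and of the numbers $\sum_{k\ge1}x_kb^{-k}$, where the digit $x_k$ is arbitrary if $\lfloor ks\rfloor>\lfloor(k-1)s\rfloor$ and is zero otherwise. Each interval of generation $n$ contains $O(b^{ls})$ near intervals of generation $n+l$, with a constant depending only on $b$. Since $s\le a/2$, condition \eqref{eq:thin} holds.

Graft $\mathcal B_0$ along $F$ with rate $\alpha$. There are $O(b^{ks})$ pieces of generation $k$. Up to the polynomial factor allowed in (A1), they contribute to the sum in (A1) at most
$$b^{k(s-q\alpha)}b^{-(N-k)\tau(q)}\le b^{-N\tau(q)}.$$
Summing over $k$ gives (A1). There are at least $b^{\lfloor Ns\rfloor}$ near cells, and their masses are $\asymp b^{-N\alpha_j}$. This gives (A2).

\smallskip
\emph{Case 3: $s>1-\eta$.} By \eqref{eq:eta}, the sequence $\mathcal B(\alpha,\alpha^1)$ is defined. Let $n=\lfloor N(1-s)\rfloor$ and $F=\{0,b^{-n},1\}$. Graft along $F$ with rate $\alpha$, using $\mathcal B(\alpha,\alpha^1)$ on $(0,b^{-n})$ and $\mathcal B_0$ elsewhere.

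There are $O(1)$ pieces in each generation. The first term of \eqref{eq:freq} is handled as in Case 2. The second term matters only for the pieces in $(0,b^{-n})$. These have generation $k\ge n$, and the term contributes
$$b^{-kq\alpha}b^{(N-k)(1-q\alpha)}\le b^{1+N(s-q\alpha)}\le b^{1-N\tau(q)}.$$
This gives (A1). For large $N$, the interval $(0,b^{-n})$ contains a piece of generation $n+1$. By Lemma \ref{lem:freq}, this piece contains at least $b^{Ns-o(N)}$ cells of masses $b^{-N\alpha_j+o(N)}$, which gives (A2).

\smallskip
In all three cases, Lemmas \ref{lem:freq} and \ref{lem:graft} show that the sequence obtained is coherent, with a constant independent of $\alpha$. Graft it along $\{0,1\}$ with rate $\alpha^0$. The new blocks are $(K,\alpha^0)$-regular, with $K$ independent of $\alpha$. Property (A1) is preserved, because there are $O(1)$ pieces in each generation and $q\alpha^0\ge\tau(q)$. Property (A2) is preserved, because some piece has generation $1$. Propositions \ref{prop:chain} and \ref{prop:upper} complete the proof.\qed

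\section{Final remarks}\label{sec:remarks}

\subsection{Almost doubling measures}
The following corollary settles Seuret's second question for the $L^q$-spectrum, and for the singularity spectrum of the measures which obey the formalism.

\begin{corollary}
Let $\nu$ be a probability measure with support $[0,1]^d$. There is a doubling measure $\mu$ with $\tau_\mu=\tau_\nu$ if and only if $\nu$ satisfies \eqref{eq:power} for some $C,s_1,s_2>0$. If in addition $\nu$ obeys the multifractal formalism, we may also require $\dimh\underline E_\mu(\alpha)=\dimh\underline E_\nu(\alpha)$ for all $\alpha$.
\end{corollary}

\begin{proof}
If \eqref{eq:power} holds, combine Proposition \ref{prop:necessary} and Theorem \ref{thm:main}. Conversely, if $\tau_\nu=\tau_\mu$ with $\mu$ doubling, then $\tau_\nu(q)>0$ for large $q$ and $\tau_\nu(-1)>-\infty$. These two facts give the two inequalities in \eqref{eq:power}.
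\end{proof}

Almost doubling alone is not enough. The measure $dx/(x\log^2(e/x))$ on $[0,1]$ satisfies \eqref{eq:doubling} for $r\le1$ with $C$ replaced by $O(\log^2(e/r))$. Its local dimension at the origin is $0$, which is impossible for a doubling measure.

\subsection{Quasisymmetric maps and dynamics}
An increasing homeomorphism of $\RR$ is \emph{quasisymmetric} if adjacent intervals of equal length have images of comparable lengths. This class is stable under composition and inversion, with control of the constants. A homeomorphism of $\RR/\ZZ$ is quasisymmetric if its lift is. By analyticity, the answer to Seuret's third question is negative for smooth expanding maps. It is positive for their quasisymmetric conjugates, and the zero potential is enough.

\begin{corollary}
Consider the maps of $\RR/\ZZ$ which are quasisymmetrically conjugate to $x\mapsto2x$. The $L^q$-spectra of their measures of maximal entropy are exactly the functions $\sigma^*$ with $\sigma$ admissible for $d=1$. Each of them is attained by such a measure which obeys the multifractal formalism.
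\end{corollary}

\begin{proof}
If $T(x)=\phi^{-1}(2\phi(x))$, the unique measure of maximal entropy of $T$ is $E\mapsto|\phi(E)|$. It is doubling when $\phi$ is quasisymmetric. Conversely, if $\mu$ is the measure built for Theorem \ref{thm:main}, then $\phi(x)=\mu([0,x])$ is quasisymmetric on $\RR/\ZZ$ by Lemma \ref{lem:adic}.
\end{proof}

\subsection{Two questions}
Our measures are not invariant under a linear map, and Theorem \ref{thm:multi} leaves out the spectra which fail \eqref{eq:singular}.

\begin{question}
Which admissible spectra are attained by doubling measures that are invariant and ergodic for $x\mapsto2x$?
\end{question}

\begin{question}
Does part (ii) of Theorem \ref{thm:multi} hold without \eqref{eq:singular} when $m\ge2$?
\end{question}

\end{document}
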